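\documentclass[11pt]{article}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ddiv}{\operatorname{div}^2}
\allowdisplaybreaks

\begin{document}

\title{Weyl coefficients of all orders for the operator curl}
\author{Claude}
\date{Autonomous unpublished manuscript}
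\maketitle

\begin{abstract}
We give a closed formula for every local Weyl coefficient of curl on a closed oriented Riemannian manifold of any odd dimension $d\ge3$. For $d=3$ we find the constant left open by Bracchi, Capoferri and Vassiliev in the fifth local coefficient, express the seventh and eighth local coefficients in terms of curvature, and compute the part quadratic in curvature of every global coefficient. In all odd dimensions we determine exactly which coefficients vanish for a generic metric. In particular, on any closed oriented manifold of dimension $d\equiv3 \pmod 4$, the poles of the eta function of curl for a generic metric are precisely $s=-2,-4,-6,\dots$.

\medskip
{\bf Keywords:} curl, Weyl coefficients, eta function, spectral asymmetry, Cotton tensor.

\medskip
{\bf 2020 MSC classes:} primary 58J50; secondary 35P20, 58J28, 58J35.
\end{abstract}

\tableofcontents

\section{Statement of the problem and main results}

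On a closed 3-manifold the eigenvalues of $\curl$ are the frequencies of the electromagnetic field, with a sign recording helicity. The positive and negative eigenvalues need not mirror each other, and one would like to know how much of this asymmetry survives at high frequency.

B\"ar \cite{Baer} showed, in all odd dimensions, that the two halves of the spectrum obey the same one-term Weyl law. Recently Bracchi, Capoferri and Vassiliev \cite{BCV} studied the full expansion of the mollified counting functions in dimension three. They computed its first six coefficients, up to one constant in the fifth local coefficient, and found that asymmetry first appears in the sixth. The present paper deals with the whole expansion, in every odd dimension.

\medskip

Let $(M,g)$ be a connected oriented closed Riemannian manifold of dimension $d=2m+1\ge3$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the pointwise inner product and norm, and $\int_M$ for integration against the Riemannian measure. We denote by $\Delta$ the nonpositive Laplace--Beltrami operator and by $L=\dr\delta+\delta\dr$ the Hodge Laplacian on complex-valued $m$-forms. Following \cite{Baer}, we define on $m$-forms
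\[
\curl:=*\dr\quad\text{for odd }m,\qquad \curl:=i*\dr\quad\text{for even }m .
\]
Then $\curl^2=\delta\dr$ and $\curl L=L\curl=\curl^3$. On coexact forms $\curl$ is self-adjoint, with discrete spectrum and trivial kernel. Let $\lambda_j$ be its eigenvalues and $u_j$ orthonormal eigenforms, and put
\[
N_\pm(y;\lambda):=\sum_{0<\pm\lambda_j<\lambda}\|u_j(y)\|^2,\qquad N_\pm(\lambda):=\int_MN_\pm(y;\lambda).
\]

Let $\mu$ be a Schwartz function whose Fourier transform is even, equals $1$ near the origin and has sufficiently small support. Then, uniformly in $y$,
\begin{equation}\label{expansion}
(N_\pm'*\mu)(y;\lambda)\sim\sum_{k\le d-1}c_k^\pm(y)\,\lambda^k\qquad\text{as}\quad\lambda\to+\infty .
\end{equation}
For $d=3$ see \cite{BCV}. In general \eqref{expansion} is the classical small-time wave expansion \cite{DG}, \cite[Section~2]{LS} for $P_\pm e^{-it\sqrt L}$, the spectral projections $P_\pm=\frac12(\curl^2L^{-1}\pm\curl L^{-1/2})$ being classical pseudodifferential operators. The $c_k^\pm(y)$ are the \emph{local Weyl coefficients}, and their integrals $c_k^\pm$ are the \emph{global} ones. The leading coefficient is $c^\pm_{d-1}(y)=(2\pi^{m+1}m!)^{-1}$, see \cite{Baer}. Our first result gives all the others.

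\begin{theorem}\label{thm closed}
Fix $y\in M$ and let $r$ be the distance to $y$. Let $\{\phi_a\}$ be smooth $m$-forms, defined near $y$, whose values at $y$ form an orthonormal basis. For $n\ge1$ put $\nu:=\lfloor (n-1)/2\rfloor$ and
\[
\tau_{n,j}(y):=\sum_a\bigl\langle\curl^{\,n+2j}(r^{2j}\phi_a),\phi_a\bigr\rangle(y).
\]
Then
\begin{equation}\label{closed}
c^\pm_{d-1-n}(y)=\frac{(\pm1)^n\,(-1)^\nu}{(4\pi)^{d/2}\,\Gamma(\frac d2-\nu)}
\sum_{j=0}^n\binom{n+\frac d2}{n-j}\frac{\tau_{n,j}(y)}{4^j\,j!\,(\nu+j)!}\,.
\end{equation}
\end{theorem}

Formula \eqref{closed} is modelled on Polterovich's formula for the heat invariants of the Laplacian \cite{Polt}. Weingart \cite{Wein} extended the latter to Laplace type operators and to the jets of their heat coefficients. We give a direct proof.

\medskip

For the next two theorems let $d=3$, and let $E_{\alpha\beta\gamma}$ be the Riemannian volume form. We multiply 2-tensors as matrices and write
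\[
(\curl T)_{\alpha\mu}:=E_\alpha{}^{\beta\gamma}\nabla_\beta T_{\gamma\mu},\qquad \ddiv T:=\nabla^\alpha\nabla^\beta T_{\alpha\beta}.
\]
The trace-free Ricci tensor and the Cotton--York tensor are
\[
Z:=\Ric-\tfrac13\Sc\,g,\qquad Y:=\curl\bigl(\Ric-\tfrac14\Sc\,g\bigr).
\]
Both are symmetric and trace-free. In this notation, the formulae of \cite{BCV} read
\begin{equation}\label{BCV}
\begin{gathered}
c_2^\pm(y)=\frac1{2\pi^2},\qquad c_1^\pm(y)=0,\qquad c_0^\pm(y)=-\frac{\Sc}{12\pi^2},\qquad c_{-1}^\pm(y)=0,\\
c_{-2}^\pm(y)=-\frac{\|Z\|^2}{80\pi^2}+C\,\Delta\Sc,\qquad c_{-3}^\pm(y)=\mp\frac{\langle Z,Y\rangle}{120\pi^2},
\end{gathered}
\end{equation}
with an undetermined constant $C$.

\begin{theorem}\label{thm eight}
Let $d=3$. Then
\begin{equation}\label{C}
C=-\frac1{240\pi^2}\,.
\end{equation}
The seventh and eighth local Weyl coefficients are
\begin{align}
c_{-4}^\pm(y)&=-\frac1{17920\pi^2}\Bigl[Q_6-\tfrac13\Delta\bigl(8\Delta\Sc+2\Sc^2+152\|Z\|^2\bigr)-\tfrac13\ddiv\bigl(40\Sc Z-216Z^2\bigr)\Bigr],\label{seventh}\\
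c_{-5}^\pm(y)&=\mp\frac1{20160\pi^2}\Bigl[Q_7-48\,\Delta\langle Z,Y\rangle-\tfrac14\ddiv\bigl(25\Sc Y-276\,ZY\bigr)\Bigr],\label{eighth}
\end{align}
where
\begin{align*}
Q_6&:=88\|Y\|^2+\|\nabla\Sc\|^2-20\Sc\|Z\|^2+72\tr Z^3,\\
Q_7&:=54\langle Y,\curl Y\rangle-25\Sc\langle Z,Y\rangle+138\langle Z^2,Y\rangle .
\end{align*}
\end{theorem}

The terms carrying the most derivatives can be found at every order. For $l\ge0$ put
\[
A_l:=\begin{cases}\dfrac{l^2+6l+6}{2^{l+5}(l+3)(l+5)},&l\text{ even},\\[1em]
\dfrac{(l+1)(l+3)}{2^{l+5}(l+2)(l+4)},&l\text{ odd},\end{cases}
\qquad
B_l:=\begin{cases}\dfrac1{2^{l+7}(l+3)(l+5)},&l\text{ even},\\[1em]0,&l\text{ odd}.\end{cases}
\]

\begin{theorem}\label{thm leading}
Let $d=3$. For every $l\ge2$ we have
\begin{equation}\label{leading}
c^\pm_{-l-2}=-\frac{(\pm1)^l}{\pi^2}\int_M\Bigl[A_l\,\langle Y,\curl^{\,l-2}Y\rangle+B_l\,\Sc\,(-\Delta)^{l/2}\Sc+\dots\Bigr],
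\end{equation}
where the dots denote a universal polynomial in curvature and its covariant derivatives with all terms of degree at least three. For every even $l\ge0$ the part of the local coefficient $c^\pm_{-l-2}(y)$ which is linear in curvature equals $\frac{8B_l}{(l+1)\pi^2}(-\Delta)^{l/2+1}\Sc$.
\end{theorem}

\begin{remark}
For even $k$ the global coefficients are proportional to alternating sums of heat invariants of Hodge Laplacians. So the integral of \eqref{seventh}, and \eqref{leading} for even $l$, could also be extracted from \cite{Gilkey75} and \cite{BGO}. Those heat invariants do not depend on orientation and give no information for odd $k$.
\end{remark}

We return to arbitrary odd $d$. Call an integer $k\le d-1$ \emph{admissible} if $k$ is even, or if $d\equiv3\pmod4$ and $k\le-3$.

\begin{theorem}\label{thm generic}
Let $M$ be any connected oriented closed manifold of odd dimension $d\ge3$.
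\begin{enumerate}
\item[(a)] If $k$ is not admissible, then $c_k^\pm(y)\equiv0$ for every metric.
\item[(b)] If $k$ is admissible, then $c_k^+=(-1)^kc_k^-\ne0$ for a set of metrics which is open and dense in the $C^\infty$ topology.
\end{enumerate}
\end{theorem}

The eta function $\eta(s):=\sum_j(\operatorname{sgn}\lambda_j)|\lambda_j|^{-s}$ has at most simple poles, at $s=k+1$, with residues $c_k^+-c_k^-$ (Lemma~\ref{lem zeta}). Baire's theorem therefore gives

\begin{corollary}\label{cor eta}
Let $d\equiv3\pmod4$. For a dense $G_\delta$ set of metrics on $M$ the set of poles of the eta function of $\curl$ is exactly $\{-2,-4,-6,\dots\}$.
\end{corollary}

\begin{remark}
Part (a) of Theorem~\ref{thm generic} follows from classical invariant theory. It is the counterpart of the Bismut--Freed regularity theorem \cite{BF}, and for $d=3$ it is in \cite{BCV}, where the pole at $s=-2$ is also exhibited. The new statement is (b). Generic existence of poles in the class of all Dirac type operators was proved by Branson and Gilkey \cite[Theorem~4.3]{BG}, see also \cite{LMP}. There one may perturb the lower order terms of the operator, whereas here only the metric varies.
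\end{remark}

Since $c_{-1}^\pm=0$, integration of \eqref{expansion} gives $(N_\pm*\mu)(\lambda)\sim b^\pm+\sum_{k\ne-1}c_k^\pm\lambda^{k+1}/(k+1)$. The constants $b^\pm$ are not evaluated in \cite{BCV}. They follow from standard arguments, and we record them to complete the expansion.

\begin{proposition}\label{prop constant}
With $\mathcal H^p$ the space of harmonic $p$-forms,
\[
b^\pm=\frac12\Bigl(\sum_{p=0}^m(-1)^{m-p+1}\dim\mathcal H^p\ \pm\ \eta(0)\Bigr).
\]
\end{proposition}

\subsection*{Structure of the paper}

Section~\ref{sec strategy} describes the method. Section~\ref{sec heat} relates Weyl coefficients to the heat kernel, and Section~\ref{sec closed} proves Theorem~\ref{thm closed}. Section~\ref{sec vary} studies variations of the metric. Theorems~\ref{thm leading}, \ref{thm eight} and~\ref{thm generic} are proved in Sections~\ref{sec leading}, \ref{sec eight} and~\ref{sec generic} respectively. The proofs use the examples of Section~\ref{sec examples} and the classification of invariants in Appendix~\ref{app}, neither of which depends on Sections~\ref{sec closed}--\ref{sec generic}.

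\subsection*{List of notation}

\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Symbol}&\textbf{Description}\\
\hline
$c_k^\pm(y)$, $c_k^\pm$&Local and global Weyl coefficients\\
$F$, $\mathcal M_k$&Gaussian test function and its moments, \eqref{moments}\\
$G[\lambda,\lambda']$&Divided difference $(G(\lambda')-G(\lambda))/(\lambda'-\lambda)$\\
$L$, $L_p$&Hodge Laplacian on $m$-forms and on $p$-forms\\
$\Riem$, $\Ric$, $\Sc$&Riemann tensor, Ricci tensor, scalar curvature\\
$Y$, $Z$&Cotton--York tensor, trace-free Ricci tensor\\
$(z)_p$&Rising factorial $z(z+1)\cdots(z+p-1)$\\
$\zeta_\pm(y;s)$&Local zeta functions of the two halves of the spectrum\\
\hline
\end{tabular}
\end{center}

\section{The strategy for the proof}\label{sec strategy}

Unlike \cite{BCV}, we do not solve transport equations for the propagator. We rely on three observations.

First, for $q\ge1$ the operator $\curl^qe^{-tL}$ annihilates closed forms. Its kernel thus involves only the $u_j$, although $L$ is elliptic. This leads to the closed formula.

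Second, a change of metric multiplies $\curl$ on the left by a matrix function. For a conformal change the factor is a scalar, and it follows that each local coefficient is determined by the conformal variation of the global one. For conformally covariant elliptic operators this mechanism is due to Branson--\O rsted \cite{BO} and Parker--Rosenberg \cite{PR}.

Third, at the flat 3-torus the second variation of the spectrum reduces to an elementary integral, which produces the quadratic terms of all global coefficients at once. For Laplace type operators, compare \cite{BV}. The few cubic terms in the seventh and eighth coefficients are then read off from the Berger sphere, which is how \cite{BCV} fixes the fifth and sixth.

\section{Weyl coefficients and the heat kernel}\label{sec heat}

The arguments of this section are standard, cf.~\cite{DG,LS}. For $\operatorname{Re}s$ large put
\[
\zeta_\pm(y;s):=\sum_{\pm\lambda_j>0}|\lambda_j|^{-s}\|u_j(y)\|^2 .
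\]

\begin{lemma}\label{lem zeta}
The function $\zeta_\pm(y;\cdot)$ extends meromorphically to $\mathbb C$, with at most simple poles, at $s=k+1$, with residues $c_k^\pm(y)$. If $c_{-1}^\pm(y)=0$, then $\zeta_\pm(y;0)$ is the constant term in the expansion of $(N_\pm*\mu)(y;\lambda)$.
\end{lemma}

\begin{proof}
Write $N=N_\pm(y;\cdot)$. Take a smooth $\chi$ vanishing near $(-\infty,0]$ and equal to $1$ on $[\min|\lambda_j|,\infty)$, and put $\psi_s(\lambda)=\chi(\lambda)\lambda^{-s}$. The function $\mu$ has integral $1$ and vanishing higher moments. By Taylor's formula $\psi_s-\psi_s*\mu$ is therefore rapidly decreasing, locally uniformly in $s$. Hence in
\[
\zeta_\pm(y;s)=\int\psi_s\,(N'*\mu)\,\dr\lambda+\int(\psi_s-\psi_s*\mu)\,\dr N
\]
the second integral is entire, and \eqref{expansion} gives the poles of the first. If $c^\pm_{-1}(y)=0$, the value of the first at $s=0$ is the constant term in the expansion of $\int_{-\infty}^\lambda\chi\,(N'*\mu)$. The value of the second is $\int((1-\chi)*\mu)\,\dr N=\int(1-\chi)(N'*\mu)$. Adding the two proves the last claim.
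\end{proof}

From now on $q\in\{1,2\}$, $t>0$, and
\begin{equation}\label{moments}
F(\lambda):=\lambda^qe^{-t\lambda^2},\qquad
\mathcal M_k:=\operatorname{f.p.}\!\int_{\mathbb R}F(\lambda)\lambda^k\,\dr\lambda=
\begin{cases}\Gamma\bigl(\frac{k+q+1}2\bigr)\,t^{-\frac{k+q+1}2},&k+q\text{ even},\\0,&k+q\text{ odd},\end{cases}
\end{equation}
where f.p.\ is Hadamard's finite part. The heat kernel expansion of $L$ holds with all derivatives \cite[Theorem~2.30]{BGV}. So the kernel of $\curl^qe^{-tL}$ satisfies
\begin{equation}\label{kernel}
K_q(t;y,x)\sim(4\pi t)^{-d/2}e^{-\operatorname{dist}(x,y)^2/4t}\sum_{i\ge-q}t^i\,\Theta_i(y,x),\qquad t\to0^+,
\end{equation}
with smooth $\Theta_i$. Truncating far enough leaves an error bounded uniformly by any given power of $t$.

\begin{lemma}\label{lem heat}
We have $c_k^-(y)=(-1)^kc_k^+(y)$ and
\begin{equation}\label{heat}
\sum_jF(\lambda_j)\|u_j(y)\|^2=\tr K_q(t;y,y)\sim\sum_{k\le d-1}c_k^+(y)\,\mathcal M_k .
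\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\int_0^\infty t^{\frac{s+q}2-1}\tr K_q(t;y,y)\,\dr t=\Gamma\Bigl(\frac{s+q}2\Bigr)\bigl(\zeta_+(y;s)+(-1)^q\zeta_-(y;s)\bigr).
\]
By \eqref{kernel} the left-hand side has poles only at $s=d-q-2i$, with residues $2(4\pi)^{-d/2}\tr\Theta_i(y,y)$. If $k+q$ is odd it is regular at $s=k+1$, so $c_k^+(y)+(-1)^qc_k^-(y)=0$. Taking $q=1,2$ gives the first claim. Comparing residues at the remaining points gives
\begin{equation}\label{c and Theta}
\Gamma(\tfrac d2-i)\,c^+_{d-1-q-2i}(y)=(4\pi)^{-d/2}\tr\Theta_i(y,y),
\end{equation}
where $c_k^+(y):=0$ for $k\ge d$. This is \eqref{heat}.
\end{proof}

Through \eqref{c and Theta}, Weyl coefficients inherit the following well-known properties of heat coefficients, see \cite[Chapters~1 and~2]{Gilkey} and \cite[Section~2.7]{BGV}.
\begin{enumerate}
\item[(H1)] In oriented local coordinates $c_k^+(y)$ is a universal polynomial in the jets of $g$ and in $(\det g)^{-1/2}$. Under $g\mapsto\omega^2g$, with $\omega>0$ constant, it is multiplied by $\omega^{-n}$, where $n=d-1-k$ is called its \emph{order}. Under reversal of orientation it is multiplied by $(-1)^n$.
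\item[(H2)] By Weyl's theorem on invariants, it is a linear combination of complete contractions of tensors $\nabla^{p_1}\Riem\otimes\dots\otimes\nabla^{p_e}\Riem$ with $\sum(p_i+2)=n$, using one copy of the volume form if $n$ is odd and none if $n$ is even. We call $e$ the \emph{degree} of the term.
\item[(H3)] For a smooth family of metrics, \eqref{heat} may be differentiated in the parameter any number of times.
\end{enumerate}

\section{Proof of Theorem~\ref{thm closed}}\label{sec closed}

Put $q=n-2\nu\in\{1,2\}$. We may assume that the $\phi_a$ are supported in a normal coordinate chart centred at $y$. We expand
\[
G_j(t):=\sum_a\bigl\langle\curl^qe^{-tL}(r^{2j}\phi_a),\phi_a\bigr\rangle(y)
\]
in powers of $t$ in two ways.

The form $e^{-tL}(r^{2j}\phi_a)$ is smooth up to $t=0$, and $\curl^qL^{\nu+j}=\curl^{n+2j}$. So the coefficient of $t^{\nu+j}$ is
\begin{equation}\label{way one}
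\frac{(-1)^{\nu+j}}{(\nu+j)!}\,\tau_{n,j}(y).
\end{equation}

On the other hand, \eqref{kernel} gives in normal coordinates
\[
G_j(t)\sim\sum_{i\ge-q}t^i\,(4\pi t)^{-d/2}\int e^{-|x|^2/4t}|x|^{2j}\beta_i(x)\,\dr x ,
\]
where the $\beta_i\in C_0^\infty(\mathbb R^d)$ do not depend on $j$ and $\beta_i(0)=\tr\Theta_i(y,y)$. Let $\sum_p\beta_{i,p}r^{2p}$ be the Taylor series of the mean of $\beta_i$ over $|x|=r$. Since
\[
(4\pi t)^{-d/2}\int e^{-|x|^2/4t}|x|^{2p}\,\dr x=(4t)^p(\tfrac d2)_p,\qquad(\tfrac d2)_{j+p}=(\tfrac d2)_j\,(j+\tfrac d2)_p,
\]
the coefficient of $t^{\nu+j}$ also equals
\begin{equation}\label{way two}
4^j(\tfrac d2)_j\,P(j),\qquad\text{where}\quad P(z):=\sum_{p=0}^{\nu+q}4^p\beta_{\nu-p,p}\,(z+\tfrac d2)_p .
\end{equation}
The polynomial $P$ has degree at most $\nu+q\le n$, and $P(-\frac d2)=\beta_{\nu,0}=\tr\Theta_\nu(y,y)$. Lagrange interpolation at $0,1,\dots,n$ gives
\[
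\tr\Theta_\nu(y,y)=\sum_{j=0}^nP(j)\prod_{\substack{0\le i\le n\\ i\ne j}}\frac{i+\frac d2}{i-j}
=\sum_{j=0}^n(-1)^j\,\frac{(\frac d2)_j}{j!}\binom{n+\frac d2}{n-j}P(j).
\]
Equate \eqref{way one} and \eqref{way two} to find $P(j)$, and use \eqref{c and Theta} with $i=\nu$. This gives \eqref{closed} with the upper sign. Lemma~\ref{lem heat} gives the lower sign. \qed

\begin{remark}
In normal coordinates one may take $r^2=|x|^2$ and constant $\phi_a$. The Taylor coefficients of $g$ are then known polynomials in curvature \cite{MSV}, so \eqref{closed} is a finite algebraic expression in curvature and its covariant derivatives. Theorem~\ref{thm closed} does not reduce this expression to a basis of independent invariants. For $d=3$, Theorem~\ref{thm eight} does so up to the eighth coefficient, and Theorem~\ref{thm leading} does so for the leading terms at every order.
\end{remark}

\section{Varying the metric}\label{sec vary}

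\begin{lemma}\label{lem vary}
Let $g_\epsilon$ be a smooth family of metrics with $g_0=g$ and $\curl_{g_\epsilon}=(\mathrm I+\epsilon w)\curl_g$, where $w$ is a Hermitian bundle endomorphism. Put $w_{ij}:=\int_M\langle wu_j,u_i\rangle$. For fixed $t$, the coefficient of $\epsilon$ in the Taylor expansion of $\sum_jF(\lambda_j(g_\epsilon))$ is
\begin{equation}\label{first var}
\sum_j\lambda_jF'(\lambda_j)\,w_{jj}.
\end{equation}
If, moreover, $w_{ij}=0$ whenever $\bigl||\lambda_i|-|\lambda_j|\bigr|>1$, then the coefficient of $\epsilon^2$ is
\begin{equation}\label{second var}
\frac12\sum_{i,j}\lambda_i\lambda_j\,F'[\lambda_i,\lambda_j]\,|w_{ij}|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $g$-coexact forms, and let $D$ and $U$ be the restrictions of $\curl_g$ and $\Pi w$ to its range. For any metric the coexact forms are a complement to the closed forms, which $\curl$ annihilates. Hence $\Pi$ conjugates $\curl_{g_\epsilon}$, acting on $g_\epsilon$-coexact forms, to $D_\epsilon:=(\mathrm I+\epsilon U)D$.

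The operator $D_\epsilon$ is similar to the self-adjoint operator $(\mathrm I+\epsilon U)^{1/2}D(\mathrm I+\epsilon U)^{1/2}$. So on the lines $\operatorname{Im}z=\pm1$ the resolvent $R_\epsilon=(z-D_\epsilon)^{-1}$ is bounded and $DR_\epsilon=O(|z|)$. Cauchy's formula on these lines shows that $D_\epsilon^{d+1}F(D_\epsilon)$ is smooth in $\epsilon$ in operator norm. By Weyl's law and H\"older's inequality, $D_\epsilon^{-d-1}=(D^{-1}(\mathrm I+\epsilon U)^{-1})^{d+1}$ is smooth in trace norm. Thus $F(D_\epsilon)$ is smooth in trace norm, with Taylor coefficients
\[
\frac1{2\pi i}\int F(z)\,R_0(UDR_0)^p\,\dr z .
\]
We take traces in the basis $u_j$. For $p=1$ we get \eqref{first var}. For $p=2$ we get $\sum_{i,j}\lambda_i\lambda_jF[\lambda_j,\lambda_j,\lambda_i]\,|w_{ij}|^2$, which involves second divided differences. Under the extra hypothesis these decrease rapidly wherever $w_{ij}\ne0$, so the sum converges absolutely. Symmetrising it by means of $F[\lambda,\lambda,\lambda']+F[\lambda',\lambda',\lambda]=F'[\lambda,\lambda']$ gives \eqref{second var}.
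\end{proof}

\begin{proposition}\label{prop conformal}
For every real $f\in C^\infty(M)$ and every $k$,
\begin{equation}\label{conformal}
\frac{\dr}{\dr\epsilon}\Big|_{\epsilon=0}c_k^\pm(e^{2\epsilon f}g)=(k+1)\int_Mf(y)\,c_k^\pm(y).
\end{equation}
\end{proposition}

\begin{proof}
We may use instead $g_\epsilon=(1-\epsilon f)^{-2}g$, which has the same first derivative. The Hodge star on $(m+1)$-forms is multiplied by $1-\epsilon f$, so Lemma~\ref{lem vary} applies with $w=-f$. As $\lambda F'(\lambda)=(q+2t\partial_t)F(\lambda)$, the expression \eqref{first var} equals $-(q+2t\partial_t)\int_Mf\tr K_q(t;y,y)$. Now use \eqref{heat}, (H3) and the identity $-(q+2t\partial_t)\mathcal M_k=(k+1)\mathcal M_k$.
\end{proof}

\section{The leading terms of all Weyl coefficients}\label{sec leading}

\subsection{Two families of metrics on the torus}

Let $M=(\mathbb R/2\pi\mathbb Z)^3$. If $\sigma$ is a positive symmetric matrix function and $g=\sigma/\det\sigma$, then $\curl_g=\sigma\curl_0$, where $\curl_0$ is the Euclidean curl. We take
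\[
\sigma=\mathrm I+\epsilon w,\qquad w=w_0e^{ix^3}+\overline{w_0}\,e^{-ix^3},
\]
with two choices of the constant matrix $w_0$.

\emph{Family (a):} $w_0=hh^T$, where $h=(1,i,0)^T/\sqrt2$. Here $w$ is trace-free and divergence-free, $\curl_0w=w$, $\Delta w=-w$ and $\|w\|^2=2$. Modulo $O(\epsilon^2)$ we have $g=\mathrm I+\epsilon w$, $\Sc=0$ and $Z=Y=\epsilon w/2$. So for $l\ge2$
\begin{equation}\label{family a}
\langle Y,\curl^{\,l-2}Y\rangle=\tfrac12\epsilon^2+O(\epsilon^3),\qquad\Sc=O(\epsilon^2).
\end{equation}

\emph{Family (b):} $w_0=\mathrm I$. Here $g=(1+2\epsilon\cos x^3)^{-2}\,\mathrm I$ is conformally flat, and
\begin{equation}\label{family b}
Y=0,\qquad\Sc=-8\epsilon\cos x^3+O(\epsilon^2).
\end{equation}

\begin{lemma}\label{lem torus}
For every $l\ge0$ the coefficient of $\epsilon^2$ in $(2\pi)^{-3}c^+_{-l-2}$ is $-A_l/(2\pi^2)$ for family (a) and $-32B_l/\pi^2$ for family (b).
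\end{lemma}

\begin{proof}
\emph{Step 1: the second variation.} For a unit vector $\omega$ let $h(\omega)\in\mathbb C^3$ be a unit solution of $i\omega\times h(\omega)=h(\omega)$. Up to a phase, $h(\omega)=(e\times\omega+ie)/\sqrt2$ for any unit $e\perp\omega$. Choosing $e$ orthogonal to both $\omega$ and $\omega'$ we see that
\begin{equation}\label{overlap}
|\langle h(\omega),h(\omega')\rangle|=\tfrac12(1+\omega\cdot\omega').
\end{equation}
The eigenforms of $\curl_0$ are $(2\pi)^{-3/2}h(p/\lambda)e^{ip\cdot x}$, with $p\in\mathbb Z^3\setminus\{0\}$ and $\lambda=\pm|p|$. Put $\mathbf e=(0,0,1)$ and $p'=p+\mathbf e$. Then \eqref{second var} equals $\sum_{p\in\mathbb Z^3}\Phi(p)$, where
\[
\Phi(p):=\sum_{\lambda=\pm|p|}\ \sum_{\lambda'=\pm|p'|}\lambda\lambda'F'[\lambda,\lambda']\,\bigl|\langle w_0h(\omega),h(\omega')\rangle\bigr|^2,\qquad\omega=\frac p\lambda,\quad\omega'=\frac{p'}{\lambda'},
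\]
and $\Phi=0$ if $p$ or $p'$ vanishes.

The function $\Phi$ is smooth on $\mathbb R^3$. Indeed, if $\sum G_{ab}\lambda^a\lambda'^b$ is the Taylor series of the entire function $\lambda\lambda'F'[\lambda,\lambda']$, then $\Phi=\sum G_{ab}\tr\bigl(w_0^*(ip'\times)^bw_0(ip\times)^a\bigr)$. Furthermore, $F(\lambda)=t^{-q/2}F_1(\sqrt t\lambda)$ with $F_1=F|_{t=1}$, and $F_1'[\lambda,\lambda']$ decreases rapidly with all derivatives on the set $\bigl||\lambda|-|\lambda'|\bigr|\le1$. So the functions $p\mapsto t^{q/2}\Phi(p/\sqrt t)$, $0<t\le1$, are bounded in the Schwartz space. Poisson summation now gives $\sum_p\Phi(p)=\int\Phi(p)\,\dr p+O(t^\infty)$.

\emph{Step 2: bipolar coordinates.} Put $u=\lambda'+\lambda$ and $v=\lambda'-\lambda$. From $uv=2p_3+1$ and $2p\cdot p'=\lambda^2+\lambda'^2-1$ we get
\begin{gather*}
2\lambda(1-\omega_3)=(u+1)(1-v),\qquad2\lambda'(1+\omega_3')=(u+1)(1+v),\\
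2\lambda\lambda'(1+\omega\cdot\omega')=u^2-1 .
\end{gather*}
Up to phases, $h=h(\mathbf e)$ and $\overline h=h(-\mathbf e)$. By \eqref{overlap}, the quantity $W:=(\lambda\lambda')^2|\langle w_0h(\omega),h(\omega')\rangle|^2$ is therefore a polynomial:
\[
W(u,v)=\frac{(u+1)^4(1-v^2)^2}{256}\quad\text{for (a)},\qquad W(u,v)=\frac{(u^2-1)^2}{16}\quad\text{for (b)}.
\]
After integration over the azimuth, $\dr p$ becomes $2\pi|\lambda\lambda'|\,\dr\lambda\,\dr\lambda'=\pi|\lambda\lambda'|\,\dr u\,\dr v$. By the triangle inequality, the pairs with $\lambda\lambda'>0$ fill the region $|v|<1<|u|$, and those with $\lambda\lambda'<0$ fill $|u|<1<|v|$. Adding and subtracting the square $|u|,|v|<1$ we obtain
\begin{equation}\label{strips}
\frac1{(2\pi)^3}\int\Phi\,\dr p=\frac1{8\pi^2}\Bigl(\iint_{|v|<1}-\iint_{|u|<1}\Bigr)\frac{F'(\frac{u+v}2)-F'(\frac{u-v}2)}v\,W(u,v)\,\dr u\,\dr v .
\end{equation}

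\emph{Step 3: the expansion in $t$.} The integral over $|v|<1$ equals
\[
2\int_{\mathbb R}F'(\lambda)\int_{-1}^1\frac{W(2\lambda-v,v)-W(2\lambda+v,v)}v\,\dr v\,\dr\lambda .
\]
This is the integral of $F'$ against a polynomial independent of $t$, hence a linear combination of the $\mathcal M_k$ with $k\ge0$. The same holds for the contribution of $W(u,v)-W(u,0)$ to the integral over $|u|<1$, because this difference is divisible by $v$. What remains of \eqref{strips} is
\[
-\frac1{8\pi^2}\int_{-1}^1W(u,0)\,H(u/2)\,\dr u,\qquad H(z):=\int_{\mathbb R}\frac{F'(z+x)-F'(z-x)}x\,\dr x .
\]
Now $H(z)$ is a power of $t$ times a fixed smooth function of $\sqrt t\,z$. Its Taylor series in $z$ is thus an asymptotic expansion as $t\to0^+$, uniformly for $|z|\le1/2$. Also
\[
H^{(l)}(0)=2\operatorname{p.v.}\!\int_{\mathbb R} x^{-1}F^{(l+1)}(x)\,\dr x=2\,(l+1)!\,\mathcal M_{-l-2}.
\]
Choose $q\equiv l\pmod2$ and compare with \eqref{heat}, using (H3). The required coefficient is
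\[
-\frac{l+1}{2^{l+2}\pi^2}\int_{-1}^1u^l\,W(u,0)\,\dr u .
\]
For even $l$ we have
\[
\int_{-1}^1u^l(1+u)^4\dr u=\frac{16(l^2+6l+6)}{(l+1)(l+3)(l+5)},\qquad
\int_{-1}^1u^l(1-u^2)^2\dr u=\frac{16}{(l+1)(l+3)(l+5)}.
\]
For odd $l$ these integrals equal $\frac{16(l+3)}{(l+2)(l+4)}$ and $0$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm leading}}

Let $l\ge2$. By Lemma~\ref{lem quadratic}, integrals of invariants of order $l+4$, taken modulo terms of degree at least three, form a space of dimension at most two for even $l$ and at most one for odd $l$. Terms of degree at least three are $O(\epsilon^3)$ on both families.

By \eqref{family a} and \eqref{family b}, the coefficient of $\epsilon^2$ in $(2\pi)^{-3}\int_M\langle Y,\curl^{\,l-2}Y\rangle$ is $\frac12$ for (a) and $0$ for (b). For even $l$, that in $(2\pi)^{-3}\int_M\Sc(-\Delta)^{l/2}\Sc$ is $0$ for (a) and $32$ for (b). So these integrals form a basis of the space in question, and Lemma~\ref{lem torus} gives \eqref{leading}.

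Now let $l\ge0$ be even. By the Bianchi identity, $c^+_{-l-2}(y)=C_l(-\Delta)^{l/2+1}\Sc$ modulo terms of degree at least two, for some constant $C_l$. Family (b) is a conformal family with $\partial_\epsilon g=2fg$, $f=-2\cos x^3+O(\epsilon)$. Apply \eqref{conformal} at each $\epsilon$ and compare the terms linear in $\epsilon$, using Lemma~\ref{lem torus} and \eqref{family b}. This gives $-64B_l/\pi^2=-8(l+1)C_l$, as claimed. \qed

\begin{remark}
We have $A_0=\frac1{80}$ and $A_1=\frac1{120}$. Thus Lemma~\ref{lem torus} independently reproduces the two constants in the second line of \eqref{BCV}.
\end{remark}

\section{The fifth, seventh and eighth Weyl coefficients}\label{sec eight}

In this section we prove Theorem~\ref{thm eight}. By Lemma~\ref{lem heat} it suffices to treat the upper sign.

\subsection{The fifth coefficient}

Since $8B_0=\frac1{240}$, formula \eqref{C} is the case $l=0$ of the last statement of Theorem~\ref{thm leading}.

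\subsection{The seventh and eighth global coefficients}

We have $A_2=\frac{11}{2240}$, $B_2=\frac1{17920}$ and $A_3=\frac3{1120}$. By Theorem~\ref{thm leading} and Lemma~\ref{lem cubic} there are universal constants $x_1,\dots,x_5$ such that
\begin{align*}
\pi^2c^+_{-4}&=\int_M\Bigl[-A_2\|Y\|^2-B_2\|\nabla\Sc\|^2+x_1\Sc^3+x_2\Sc\|Z\|^2+x_3\tr Z^3\Bigr],\\
\pi^2c^+_{-5}&=\int_M\Bigl[-A_3\langle Y,\curl Y\rangle+x_4\Sc\langle Z,Y\rangle+x_5\langle Z^2,Y\rangle\Bigr].
\end{align*}
We evaluate both sides on the Berger sphere with parameter $a\in(0,1)$, using \eqref{Berger geometry} and \eqref{Berger coefficients}. Put $\kappa=1-a^2$. After dividing the second equation by $3a$ we get
\begin{align*}
x_1(6+2\kappa)^3+x_2\bigl(64\kappa^2+\tfrac{64}3\kappa^3\bigr)-\tfrac{128}9x_3\kappa^3
&=\bigl(\tfrac{33}{70}-\tfrac25\bigr)a^2\kappa^2+\tfrac{16}{105}\kappa^3=\tfrac1{14}\kappa^2+\tfrac{17}{210}\kappa^3,\\
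x_4\bigl(64\kappa^2+\tfrac{64}3\kappa^3\bigr)-\tfrac{128}9x_5\kappa^3
&=\bigl(\tfrac9{35}-\tfrac8{45}\bigr)a^2\kappa^2+\tfrac{64}{315}\kappa^3=\tfrac5{63}\kappa^2+\tfrac{13}{105}\kappa^3 .
\end{align*}
Hence
\[
x_1=0,\qquad x_2=\tfrac1{896},\qquad x_3=-\tfrac9{2240},\qquad x_4=\tfrac5{4032},\qquad x_5=-\tfrac{23}{3360},
\]
that is,
\begin{equation}\label{global}
c^+_{-4}=-\frac1{17920\pi^2}\int_MQ_6,\qquad c^+_{-5}=-\frac1{20160\pi^2}\int_MQ_7 .
\end{equation}

\subsection{The seventh and eighth local coefficients}

Let a dot denote the derivative at $\epsilon=0$ along $e^{2\epsilon f}g$. With all indices down, the standard transformation laws in dimension three are
\[
\dot{\Sc}=-2f\Sc-4\Delta f,\qquad\dot Z=-\nabla^2f+\tfrac13(\Delta f)g,\qquad\dot Y=-fY .
\]
For an invariant $Q$ of order $n$, the variation $\dot Q$ is $-nfQ$ plus terms containing derivatives of $f$. Integrating the latter by parts, we write
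\[
\frac{\dr}{\dr\epsilon}\Big|_{\epsilon=0}\int_MQ=\int_Mf\,\bigl[(3-n)Q+\mathcal DQ\bigr].
\]
If $c^+_{2-n}=\int_MQ$ for all metrics and $n\ne3$, then Proposition~\ref{prop conformal} gives
\begin{equation}\label{global to local}
c^+_{2-n}(y)=Q-\frac{\mathcal DQ}{n-3}\,.
\end{equation}
The transformation laws yield
\begin{align*}
\mathcal D\|Y\|^2&=0,&\mathcal D\|\nabla\Sc\|^2&=8\Delta^2\Sc+2\Delta(\Sc^2),\\
\mathcal D(\Sc\|Z\|^2)&=-4\Delta\|Z\|^2-2\ddiv(\Sc Z),&\mathcal D\tr Z^3&=\Delta\|Z\|^2-3\ddiv(Z^2),\\
\mathcal D(\Sc\langle Z,Y\rangle)&=-4\Delta\langle Z,Y\rangle-\ddiv(\Sc Y),&\mathcal D\langle Z^2,Y\rangle&=\tfrac23\Delta\langle Z,Y\rangle-2\ddiv(ZY).
\end{align*}
Also $\mathcal D\langle Y,\curl Y\rangle=0$. Indeed, the terms with derivatives of $f$ form an $SO(3)$-invariant which is quadratic in $Y$ and linear in $\dr f$, and by \eqref{Sym} every such invariant vanishes. Summing up,
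\begin{align*}
\mathcal DQ_6&=\Delta\bigl(8\Delta\Sc+2\Sc^2+152\|Z\|^2\bigr)+\ddiv\bigl(40\Sc Z-216Z^2\bigr),\\
\mathcal DQ_7&=192\,\Delta\langle Z,Y\rangle+\ddiv\bigl(25\Sc Y-276\,ZY\bigr).
\end{align*}
Together with \eqref{global} and \eqref{global to local} this proves \eqref{seventh} and \eqref{eighth}. \qed

\section{Proof of Theorem~\ref{thm generic} and Proposition~\ref{prop constant}}\label{sec generic}

\begin{proof}[Proof of Theorem~\ref{thm generic}(a)]
Let $k$ be odd. If $d\equiv1\pmod4$, complex conjugation anticommutes with $\curl$. Then $c_k^+(y)=c_k^-(y)$, and both vanish by Lemma~\ref{lem heat}.

It remains to treat odd $k\ge-1$. We use Gilkey's theorem \cite[Section~2]{ABP}. It concerns differential forms which are naturally associated with a metric, polynomial in its jets as in (H1), and multiplied by $\omega^p$ under $g\mapsto\omega^2g$. Such a form vanishes if $p>0$, and is a polynomial in the Pontryagin forms if $p=0$. By (H1), the product of $c_k^+(y)$ and the volume form does not depend on orientation and is a form of this kind with $p=k+1\ge0$. Its degree $d$ is odd, so it vanishes.
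\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm generic}(b)]
Let $k$ be admissible. There is a closed oriented Riemannian $d$-manifold $M_0$ with $c_k^+\ne0$. For $d=3$ this follows from \eqref{BCV} when $k=2,0$, and from family (a) in Lemma~\ref{lem torus} when $k\le-2$, since all $A_l$ are positive. For $d\ge5$ it follows from Lemma~\ref{lem torus product} when $k$ is even. When $k$ is odd it follows from Lemma~\ref{lem CP} and the three-dimensional case, because $2c_k^+$ is the residue of $\eta$ at $s=k+1$.

Choose $y_0\in M_0$ with $c_k^+(y_0)\ne0$. Put on $M$ a metric for which some open set is isometric, preserving orientation, to a neighbourhood of $y_0$. Its local coefficient is not identically zero. Since $k\ne-1$, Proposition~\ref{prop conformal} shows that $c_k^+$ is not constant on its conformal class. So $c_k^+(g')\ne0$ for some metric $g'$ on $M$.

Let $g$ be any metric on $M$. By (H1) the function $\epsilon\mapsto c_k^+((1-\epsilon)g+\epsilon g')$ is real analytic on $[0,1]$. It is nonzero at $\epsilon=1$, so it has finitely many zeros. This proves density. Openness follows from continuity of $c_k^+$ in the $C^\infty$ topology.
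\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop constant}]
By Lemma~\ref{lem zeta} and Theorem~\ref{thm generic}(a), $b^\pm=\int_M\zeta_\pm(y;0)$. Hence $b^+-b^-=\eta(0)$, and $b^++b^-$ is the value at $s=0$ of $\sum_j|\lambda_j|^{-s}$. By \cite[Section~IV]{Baer} this value is $\sum_{p=0}^m(-1)^{m-p+1}\dim\mathcal H^p$.
\end{proof}

\section{Examples}\label{sec examples}

\subsection{The Berger sphere}

The Berger sphere is the unit 3-sphere with its Hopf fibres rescaled by a factor $a$. We take $0<a<1$ and put $\kappa=1-a^2$. The volume is $2\pi^2a$. The unit 1-form $\xi$ along the fibres satisfies
\[
\nabla_\alpha\xi_\beta=aE_{\alpha\beta\gamma}\xi^\gamma,\qquad\Ric=(4-2a^2)g-4\kappa\,\xi\otimes\xi .
\]
Here the orientation is that of \cite{BCV,CV}, for which $\curl\xi=2a\xi$. The tensor $T=\xi\otimes\xi-\frac13g$ satisfies $\curl T=3aT$, $\|T\|^2=\frac23$ and $\tr T^3=\frac29$. Since $Z=-4\kappa T$, we get\footnote{The value $\Sc=8-4a^2$ printed in \cite[subsection~10.2]{BCV} is a misprint for $8-2a^2$. The spectral expansion given there agrees with the latter.}
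\begin{equation}\label{Berger geometry}
\Sc=6+2\kappa,\quad\|Z\|^2=\tfrac{32}3\kappa^2,\quad\tr Z^3=-\tfrac{128}9\kappa^3,\quad Y=3aZ,\quad\curl Y=9a^2Z .
\end{equation}

\begin{lemma}
On the Berger sphere
\begin{equation}\label{Berger coefficients}
\pi^2c^+_{-4}(y)=-\tfrac25a^2\kappa^2+\tfrac{16}{105}\kappa^3,\qquad
\pi^2c^+_{-5}(y)=-\tfrac8{15}a^3\kappa^2+\tfrac{64}{105}a\kappa^3 .
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Theorem~D.1]{CV}, restated in \cite[subsection~10.2]{BCV}, the positive spectrum consists of two parts. The first is formed by the numbers $n/a$, $n\ge2$, with multiplicity $2n-2$. The second is formed by the numbers $a+\Lambda$, where
\[
\Lambda=\sqrt{a^2+n(n+2)+a^{-2}\kappa\,(n-2p)^2},\qquad n\ge0,\quad0\le p\le n,
\]
with multiplicity $n+1$. (The values $p=0,n$ give the second family listed there, and $0<p<n$ the third.) The first part contributes poles to the zeta function only at $s=1,2$, so we may disregard it.

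Write $\exp(-ta^{-2}\kappa(n-2p)^2)$ as the Fourier transform of a Gaussian and sum over $p$. Counting multiplicities,
\[
\sum e^{-t\Lambda^2}=\frac{a\,e^{\kappa t}}{\sqrt{4\pi\kappa t}}\int_{\mathbb R}e^{-a^2\theta^2/4\kappa t}\sum_{n\ge1}n\,\frac{\sin n\theta}{\sin\theta}\,e^{-tn^2}\,\dr\theta .
\]
The inner sum is $O(t^{-3/2})$ uniformly in $\theta$, so the region $|\theta|>1$ contributes $O(t^\infty)$. For $|\theta|\le1$, Poisson summation shows that the inner sum is $\frac{\sqrt\pi}4t^{-3/2}\frac\theta{\sin\theta}e^{-\theta^2/4t}+O(t^\infty)$. As $a^2+\kappa=1$ and $\frac\theta{\sin\theta}=1+\frac{\theta^2}6+\frac{7\theta^4}{360}+\frac{31\theta^6}{15120}+\dots$, we obtain
\begin{align*}
\frac{(4\pi t)^{3/2}}{2\pi^2a}\sum e^{-t\Lambda^2}
&\sim\frac{e^{\kappa t}}{\sqrt{4\pi\kappa t}}\int_{-1}^1\frac\theta{\sin\theta}\,e^{-\theta^2/4\kappa t}\,\dr\theta\\
&\sim e^{\kappa t}\Bigl(1+\tfrac13\kappa t+\tfrac7{30}(\kappa t)^2+\tfrac{31}{126}(\kappa t)^3+\dots\Bigr)\\
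&=1+\tfrac43\kappa t+\tfrac{16}{15}(\kappa t)^2+\tfrac{256}{315}(\kappa t)^3+\dots .
\end{align*}
Hence $\Xi(s):=(2\pi^2a)^{-1}\sum\Lambda^{-s}$ has at most simple poles, at $s=3-2j$. The residue there is the coefficient of $t^j$ above divided by $4\pi^{3/2}\Gamma(\frac32-j)$. At $s=-1$ and $s=-3$ the residues are, respectively,
\[
\varrho_1=-\frac{2\kappa^2}{15\pi^2},\qquad\varrho_3=\frac{16\kappa^3}{105\pi^2}.
\]

We now use the binomial expansion, as in \cite{Hitchin,CV}. In any right half-plane, $(2\pi^2a)^{-1}\sum(a+\Lambda)^{-s}$ differs by a holomorphic function from a long enough partial sum of $\sum_i\binom{-s}ia^i\,\Xi(s+i)$. Take residues at $s=-3$ and $s=-4$. Lemma~\ref{lem zeta} and homogeneity give
\[
c^+_{-4}(y)=3a^2\varrho_1+\varrho_3,\qquad c^+_{-5}(y)=4a^3\varrho_1+4a\varrho_3 ,
\]
which is \eqref{Berger coefficients}.
\end{proof}

The residues at $s=-1,-2$ give $c^+_{-2}(y)=\varrho_1$ and $c^+_{-3}(y)=2a\varrho_1$, in agreement with \cite{BCV}.

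\subsection{Products with a flat torus}

\begin{lemma}\label{lem torus product}
Let $d\ge5$. On the product of the unit sphere $\mathbb S^3$ and a flat torus $\mathbb T^{d-3}$ we have $c_k^+\ne0$ for every even $k\le d-1$.
\end{lemma}

\begin{proof}
The polynomial $\mathcal Z(z)=\sum_pz^p\Tr e^{-tL_p}$ is multiplicative under Riemannian products. By the Hodge decomposition, $\sum_je^{-t\lambda_j^2}$ differs by a constant from $\sum_{p\le m}(-1)^{m-p}\Tr e^{-tL_p}$, which is the coefficient of $z^m$ in $\mathcal Z(z)/(1+z)$.

We work modulo $O(t^\infty)$. On $\mathbb S^3$ the eigenvalues of $\curl$ are $\pm n$, $n\ge2$, with multiplicity $n^2-1$ \cite{Baer}. Poisson summation gives
\begin{align*}
\Tr e^{-tL_0}&=\sum_{n\ge1}n^2e^{-t(n^2-1)}=\tfrac{\sqrt\pi}4t^{-3/2}e^t,\\
\Tr e^{-tL_1}-\Tr e^{-tL_0}&=\sum_{n\in\mathbb Z}(n^2-1)e^{-tn^2}=\tfrac{\sqrt\pi}4t^{-3/2}(2-4t).
\end{align*}
For the product, $\mathcal Z(z)/(1+z)$ is therefore a positive constant times
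\[
t^{-d/2}(1+z)^{2m-2}\bigl[e^t(1+z^2)+(2-4t)z\bigr].
\]
The coefficient of $z^m$ is a positive constant times $t^{-d/2}[(m-1)e^t+m(1-2t)]$. For $m\ge2$ all Taylor coefficients of the last bracket are nonzero. Apply $-\partial_t$ and compare with \eqref{heat} for $q=2$.
\end{proof}

\subsection{Products with a complex projective space}

The next lemma is a case of the well-known product rule for eta functions, cf.~\cite{Gilkey}. We prove it directly for $\curl$.

\begin{lemma}\label{lem CP}
Let $m\ge3$ be odd, let $X=\mathbb{CP}^{m-1}$ carry the Fubini--Study metric, and let $M'$ be a closed oriented Riemannian 3-manifold. Then $\curl$ has the same eta function on $M'\times X$ as on $M'$.
\end{lemma}

\begin{proof}
On real $m$-forms consider the symmetric bilinear form $\mathcal B(u,v)=\int u\wedge\dr v=\int\langle u,\curl v\rangle$. The eta function is $\sum_{\gamma>0}\gamma^{-s/2}\operatorname{sign}(\mathcal B|_{\ker(L-\gamma)})$. The space $\ker(L-\gamma)$ is a $\mathcal B$-orthogonal sum of blocks indexed by $\gamma_1+\gamma_2=\gamma$. Each block is spanned by the $m$-forms $\alpha\wedge\beta$, where $\alpha$ and $\beta$ are eigenforms of the Hodge Laplacians of $M'$ and $X$ with eigenvalues $\gamma_1$ and $\gamma_2$. Closed forms lie in the radical of $\mathcal B$.

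Let $\gamma_2>0$. Since $\alpha\wedge\dr\beta\equiv\pm\dr\alpha\wedge\beta$ modulo exact forms, the signature of the block may be computed on the span of the $\alpha\wedge\beta$ with $\beta$ coexact. For coexact $\beta,\beta'$ we have $\int_X\beta\wedge\beta'=0$, so
\[
\mathcal B(\alpha\wedge\beta,\alpha'\wedge\beta')=\pm\int_{M'}\alpha\wedge\alpha'\int_X\beta\wedge\dr\beta' .
\]
This vanishes unless $\deg\alpha+\deg\alpha'=3$. Multiplication by $(-1)^{\deg\alpha}$ thus changes the sign of $\mathcal B$, and the signature is zero.

Let $\gamma_2=0$. Then $\beta$ is a multiple of a power of the K\"ahler form $\Omega$, and $\deg\alpha$ is $1$ or $3$. If $\deg\alpha=3$, the form $\alpha\wedge\beta$ is closed. On the forms $\alpha\wedge\Omega^{(m-1)/2}$ with $\deg\alpha=1$, the form $\mathcal B$ is $\int_X\Omega^{m-1}>0$ times the corresponding form of $M'$. So the signatures for $M'\times X$ and $M'$ agree for every $\gamma$.
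\end{proof}

\begin{appendices}

\section{Integrated invariants in dimension three}\label{app}

In dimension three $\Riem$ is expressed linearly through $\Ric$. The invariants in (H2) are thus contractions of covariant derivatives of $\Ric$, with one factor $E$ when the order is odd.

\begin{lemma}\label{lem quadratic}
Let $l\ge0$. Modulo integrals of terms of degree at least three, the integral of an invariant of order $l+4$ is a linear combination of $\int_M\langle\Ric,\Delta^{l/2}\Ric\rangle$ and $\int_M\Sc\,\Delta^{l/2}\Sc$ if $l$ is even, and a multiple of $\int_M\langle\Ric,\Delta^{(l-1)/2}\curl\Ric\rangle$ if $l$ is odd. Here $\Delta=\nabla^\alpha\nabla_\alpha$.
\end{lemma}

\begin{proof}
Terms of degree one are divergences. In a term of degree two we may move derivatives from one factor to the other by integrating by parts. We may also commute them, at the cost of terms of higher degree. Using $\nabla^\alpha\Ric_{\alpha\beta}=\frac12\nabla_\beta\Sc$ we remove every contraction of a derivative with an index of $\Ric$.

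For even $l$ the derivatives are then contracted in pairs, which leaves the two stated integrals. For odd $l$ the tensor $E$ can absorb at most one derivative and at most one index of each factor $\Ric$. It must therefore absorb exactly one of each, which leaves the third integral.
\end{proof}

Let $V_j$ be the irreducible representation of $SO(3)$ of dimension $2j+1$. Then $Z$ and $Y$ lie in $V_2$, and
\begin{equation}\label{Sym}
\operatorname{Sym}^2V_2=V_4\oplus V_2\oplus V_0 .
\end{equation}

\begin{lemma}\label{lem cubic}
The invariants of degree at least three are spanned by $\Sc^3$, $\Sc\|Z\|^2$ and $\tr Z^3$ in order six, and by $\Sc\langle Z,Y\rangle$ and $\langle Z^2,Y\rangle$ in order seven.
\end{lemma}

\begin{proof}
In order six they are the symmetric cubic forms in the eigenvalues of $\Ric$. In order seven they are quadratic in $\Ric$ and linear in $\nabla\Ric$. By \eqref{Sym}, $\operatorname{Sym}^2(V_2\oplus V_0)=V_4\oplus2V_2\oplus2V_0$, where the two copies of $V_2$ are $\Sc Z$ and the trace-free part of $Z^2$. The tensor $\nabla\Ric$ lies in $V_1\otimes(V_2\oplus V_0)=V_3\oplus V_2\oplus2V_1$, and its $V_2$ component is a multiple of $Y$. Schur's lemma completes the proof.
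\end{proof}

\end{appendices}

\end{document}
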